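\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mmse}{\operatorname{mmse}}

\begin{document}
\title{Optimal Jamming and Secrecy Capacity Bounds for the Untrusted Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian two-hop channel in which the relay must not learn the
message and the destination jams the first hop. The secrecy rate is limited by
the conditional mutual information between the two transmitted signals given
their noisy sum. We prove that this quantity is asymptotically maximized by
Gaussian signals with a common duty cycle. The resulting bound holds at every
block length and for all powers. It determines the secrecy capacity exactly
when the second hop is unlimited. Combined with compute-and-forward, it
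determines the secrecy capacity within $0.174$ bit for every channel
realization, in place of the $1/2$ bit stated for modulo-and-forward. The
natural candidate for the capacity in general is the minimum of the new bound
and the capacity of the second hop. We disprove this formula: if both
first-hop signal-to-noise ratios are at least $1.6$, then no second hop of
finite capacity is as good as an unlimited one.
\end{abstract}

\section{Introduction}

Physical-layer security protects a message by using the difference between the
observations of the intended receiver and of an eavesdropper. For a single link
the best secret rate is known from the work of Wyner \cite{wyner} and of
Leung-Yan-Cheong and Hellman \cite{leung}. In the untrusted relay channel, the
eavesdropper is the node that carries the message, and the destination gains
its advantage by jamming that node. The jamming signal may have any
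distribution over long blocks, so a converse has to control two codebooks at
once.

Known schemes fall into two groups. In the first, the jamming signal is
Gaussian noise. This group includes the compress-and-forward (CF) scheme of He
and Yener \cite{he} and the modulo-and-forward (MF) scheme of Zhang, Fan, Peng
and Poor \cite{zhang}. The main theorem of \cite{zhang} states that MF is
within $1/2$ bit of the secrecy capacity. Its benchmark, however, evaluates the
leakage for one choice of signals, and we show in Section IV-D that other codes
exceed that benchmark. In the second group, the jamming signal is structured
and the relay decodes a sum of codewords \cite{helattice,vatedka,ren}. The best
rates in this group are due to Ren, Goseling, Weber and Gastpar \cite{ren}.
They meet the cut-set bound for a weak second hop, and they approach the upper
bound of \cite{he} at high signal-to-noise ratio (SNR). To our knowledge, that
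bound is the best converse so far. At finite SNR it leaves a gap even when the
second hop is unlimited.

This paper closes that gap. Let $a$ and $b$ be the SNRs of the source and of
the jamming signal at the relay, and let $C$ be the capacity of the second hop.
With $\gamma=ab/(1+a+b)$, define
\begin{align}
 f(a,b)&=\frac12\log(1+\gamma)=\frac12\log\frac{(1+a)(1+b)}{1+a+b},
 & F(a,b)&=\max_{0<\tau\le1}\tau f\Big(\frac a\tau,\frac b\tau\Big),
 \label{eq:F}\\
 g(a,b)&=\log\frac{\sqrt{\gamma}+\sqrt{1+\gamma}}{2},
 & G(a,b)&=\max_{0<\tau\le1}\tau g\Big(\frac a\tau,\frac b\tau\Big).
 \label{eq:G}
\end{align}
We obtain three results on the secrecy capacity $C_s$.
\begin{enumerate}
\item \textbf{A Sharp Extremal Inequality:} For independent inputs
$X,J\in\mathbb R^n$ of unit power and standard Gaussian noise $Z$,
\[
 I\big(X;J\,\big|\,\sqrt a\,X+\sqrt b\,J+Z\big)\le nF(a,b)
\]
for all $n$, $a$ and $b$, and $F(a,b)$ is the best constant (Theorem 1).

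\item \textbf{Secrecy Capacity:} For every channel,
$\min\{G,C\}\le C_s\le\min\{F,C\}$, and these bounds differ by less than
$0.174$ bit. As $C\to\infty$, $C_s$ tends exactly to $F$ (Theorem 2).

\item \textbf{The Cost of a Finite Second Hop:} On an explicit region that
contains all $a,b\ge1.6$, we have $C_s<F$ for every finite $C$. Hence
$\min\{F,C\}$ is not the capacity in general (Theorem 3).
\end{enumerate}
The rate $g$ comes from the scaled compute-and-forward analysis of \cite{ren},
and the achievability of $f$ as $C\to\infty$ is from \cite{he}. Our
contribution is the converse side. We do not determine $C_s$ exactly for
$G<C<\infty$.

The extremal inequality asks for a lower bound on the entropy of a sum of three
vectors in terms of two overlapping partial sums. The generalized entropy power
inequality of \cite{mb} gives a bound that is not sharp here
\cite[Sec.~IV-A]{he}. Supermodularity of entropy power would suffice, but it is
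false \cite{mg}, and in related problems non-Gaussian inputs do beat Gaussian
ones \cite{abbe}. Our proof uses Stam's projection argument \cite{stam} and a
variance decomposition of the kind used in \cite{mb}. The additional step is to
change the two SNRs at different rates, along a curve on which the estimates
are tight both for Gaussian inputs and for silent inputs.

Section II gives the model and Section III the coding scheme. Section IV proves
the extremal inequality and the capacity bounds, and compares them with earlier
results. Section V treats the finite second hop, and Section VI concludes.

\section{System Model}

We use the two-phase model of \cite{zhang} with full channel state information
at the transmitters (CSIT), and consider one real signal dimension. Each phase
has $n$ channel uses. After normalization, the relay and the destination
receive
\begin{equation}\label{eq:model}
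 Y=\sqrt a\,X+\sqrt b\,J+Z,\qquad Y_d=\sqrt c\,X_r+Z_d ,
\end{equation}
where $Z$ and $Z_d$ are independent standard Gaussian noise vectors in
$\mathbb R^n$. In the notation of \cite{zhang}, $a=g_1P_s/\sigma^2$,
$b=g_2P_d/\sigma^2$ and $c=g_2P_s/\sigma^2$. We assume $a,b,c>0$ and put
$C=\frac12\log(1+c)$. Logarithms are natural, and numerical values are
converted to bits where stated. For random vectors we write
$\langle U,V\rangle=\E[U^TV]$ and $\|U\|^2=\langle U,U\rangle$.

The source signal $X$ is a random function of a uniform message $W$ of rate
$R=H(W)/n$. The jamming signal $J$ is independent of $(W,X)$ and otherwise
arbitrary. The relay signal $X_r$ is a random function of $Y$. Each of
$\|X\|^2$, $\|J\|^2$ and $\|X_r\|^2$ is at most $n$. As in
\cite{he,zhang,ren}, the source and the destination do not use past receptions
to form their signals.

The destination estimates $W$ from $(J,Y_d)$. A rate is achievable if the error
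probability tends to zero and $I(W;Y)=o(n)$. The secrecy capacity $C_s$ is the
supremum of the achievable rates.

\section{Compute-and-Forward Scheme}

In this section we prove
\begin{equation}\label{eq:ach}
 C_s\ge\min\{G(a,b),C\}.
\end{equation}
The idea of decoding a suitably scaled sum is that of \cite{ren}. We include a
short proof because we need the form \eqref{eq:ach} for all parameters. It uses
a common linear hash as in \cite{km}, and encoders that sample a signal given
its hash as in \cite{yag}.

\subsection{Code Construction}

Fix $0<\tau\le1$, $0<a_1<a/\tau$ and $0<b_1<b/\tau$, and let
$m=\lfloor\tau n\rfloor$. Take any $R_1$ with $0<R_1<g(a_1,b_1)$ and
$\tau R_1<C$. Let $X_0,J_0,Z_0$ be independent centered Gaussian scalars with
variances $a_1,b_1,1$, and let $Y_0$ be their sum. Denote the conditional
variances of $X_0$ and $J_0$ given $Y_0$ by $\sigma_1^2$ and $\sigma_2^2$. For
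a step $\Delta>0$ and a prime $\ell$, define elements of $\mathbb F_\ell$ by
\[
 A=\Big\lfloor\frac{X_0}{\Delta\sigma_1}\Big\rfloor \bmod \ell,\qquad
 B=\Big\lfloor\frac{J_0}{\Delta\sigma_2}\Big\rfloor \bmod \ell,\qquad T=A+B .
\]
Appendix A shows that $\Delta$ and $\ell$ can be chosen so that
\begin{equation}\label{eq:single}
 H(A|T,Y_0)-H(T|Y_0)>R_1 .
\end{equation}
Choose $R_0>H(T|Y_0)$ with $R_0+R_1<H(A|T,Y_0)$.

Take $m$ independent copies of these variables. For $i=0,1$, let $\mathbf H_i$
be independent uniformly random matrices over $\mathbb F_\ell$ with $m$ columns
and $\lceil mR_i/\log\ell\rceil$ rows. We use two standard facts, each of which
holds on average over the matrices.
\begin{itemize}
\item Since $R_0>H(T|Y_0)$, the vector $T^m$ can be recovered from
$(\mathbf H_0T^m,Y_0^m)$ with vanishing error probability (linear
Slepian--Wolf coding \cite{csiszar}).
\item Since $R_0+R_1<H(A|T,Y_0)$, the pair $(\mathbf H_0A^m,\mathbf H_1A^m)$ is
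uniform and independent of $(T^m,Y_0^m)$ up to a vanishing total variation
distance (privacy amplification \cite{bbcm}).
\end{itemize}
Fix matrices for which both errors vanish. Put $K=\mathbf H_0A^m$ and
$K'=\mathbf H_0B^m=\mathbf H_0T^m-K$. By the second fact, $\mathbf H_1A^m$ is
asymptotically uniform and independent of $(K,K',Y_0^m)$. Averaging over
$(K,K')$, we find a value $(k,k')$ conditioned on which all of the following
tend to zero:
\begin{itemize}
\item the error probability in recovering $T^m$;
\item the probability that $|X_0^m|^2>na$ or $|J_0^m|^2>nb$;
\item the total variation distance of $\mathbf H_1A^m$ from being uniform and
independent of $Y_0^m$.
\end{itemize}
The vectors $X_0^m$ and $J_0^m$ remain independent under this conditioning.

\subsection{Encoding at the Source and the Destination}

The source draws $X_0^m$ from its law given $K=k$ and $\mathbf H_1A^m=W$. The
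destination draws $J_0^m$ from its law given $K'=k'$. They send $X_0^m/\sqrt a$
and $J_0^m/\sqrt b$, followed by $n-m$ zeros. A node stays silent if its
conditional law is undefined or its signal would have energy above $n$. This
rule, and the use of an exactly uniform $W$, change the joint law by a
vanishing total variation distance. Since $H(W)=O(n)$, continuity of
conditional entropy gives $I(W;Y)=o(n)$.

\subsection{Forwarding and Decoding}

The relay knows $\mathbf H_0T^m=k+k'$ and recovers $T^m$. It sends
$\mathbf H_1T^m$ with a channel code, which is possible because $\tau R_1<C$.
The destination computes $W=\mathbf H_1T^m-\mathbf H_1B^m$. Thus $\tau R_1$ is
achievable, and optimizing the parameters gives \eqref{eq:ach}.

\section{Secrecy Capacity Analysis with Full CSIT}

Part A reduces the converse to an inequality between relative entropies, and
Part B proves that inequality. Part C bounds the gap to the achievable rate,
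and Part D compares the result with earlier work. Throughout, we write
$s=a+b$, $p=a/s$, $q=b/s$ and
\[
 M(x)=\log(1+x)-\frac{x}{1+x},\qquad M'(x)=\frac{x}{(1+x)^2},\qquad
 \mu(a,b)=M(a)+M(b)-M(s).
\]

\subsection{Reduction to an Entropy Inequality}

Fano's inequality gives $nR\le I(W;J,Y_d)+o(n)$. Since $J$ is independent of
$W$, this information is at most $I(X_r;Y_d)\le nC$. It is also at most
$I(W;J,Y)=I(W;Y)+I(W;J|Y)$. By secrecy and the Markov chain $W-X-(J,Y)$, we
obtain, as in \cite{he},
\begin{equation}\label{eq:fano}
 nR\le\min\{nC,\ I(X;J|Y)\}+o(n).
\end{equation}
Independence of the inputs gives
\begin{equation}\label{eq:four}
 I(X;J|Y)=h(\sqrt aX+Z)+h(\sqrt bJ+Z)-h(Y)-h(Z).
\end{equation}

Subtracting the means changes no entropy and increases no power, so we take $X$
and $J$ to be centered. We now fix their laws and regard $a,b\ge0$ as
variables. The relative entropy of $Y$ with respect to
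$\mathcal N(0,(1+s)I_n)$ is
\begin{equation}\label{eq:D}
 D(a,b)=\frac n2\log\big(2\pi(1+s)\big)+\frac{\|Y\|^2}{2(1+s)}-h(Y).
\end{equation}
Put $D_1(a)=D(a,0)$, $D_2(b)=D(0,b)$ and $\Gamma(a,b)=D_1(a)+D_2(b)-D(a,b)$.
Substituting \eqref{eq:D} in \eqref{eq:four} gives
\begin{equation}\label{eq:identity}
 I(X;J|Y)=nf(a,b)-af_a\,(n-\|X\|^2)-bf_b\,(n-\|J\|^2)-\Gamma(a,b).
\end{equation}
Here the partial derivatives $f_a,f_b$ are positive for $a,b>0$, and
\begin{equation}\label{eq:tangent}
 2(f-af_a-bf_b)=\mu(a,b).
\end{equation}
For $X=J=0$ we have $\Gamma=n\mu/2$. We will show that this example is the only
obstruction to $\Gamma\ge0$: for all independent centered $X,J$ with finite
second moments,
\begin{equation}\label{eq:main}
 \mu(a,b)\ge0\quad\Longrightarrow\quad D(a,b)\le D_1(a)+D_2(b).
\end{equation}

\subsection{Upper Bound on the Secrecy Rate}

\subsubsection{Derivatives}
For $a,b>0$, define
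\[
 u=Z-\frac{X}{\sqrt a},\qquad v=Z-\frac{J}{\sqrt b},\qquad
 \hat u=\E[u|Y],\qquad \hat v=\E[v|Y],
\]
\[
 \psi_1(a)=\big\|\E[u\,|\sqrt aX+Z]\big\|^2,\qquad
 \psi_2(b)=\big\|\E[v\,|\sqrt bJ+Z]\big\|^2 .
\]
Appendix B shows that $D$ is continuous for $a,b\ge0$, and that $D,D_1,D_2$
are continuously differentiable at positive arguments, with
\begin{equation}\label{eq:grad}
\begin{aligned}
 2\partial_aD&=M'(s)\,\big\langle p\hat u+q\hat v,\ (1+b)\hat u-b\hat v\big\rangle,
 &\quad 2D_1'(a)&=M'(a)\psi_1(a),\\
 2\partial_bD&=M'(s)\,\big\langle p\hat u+q\hat v,\ (1+a)\hat v-a\hat u\big\rangle,
 & 2D_2'(b)&=M'(b)\psi_2(b).
\end{aligned}
\end{equation}
In particular, $D_1$ and $D_2$ are nondecreasing.

For $0\le w\le1$, we call the following vector \emph{direction $w$} at $(a,b)$:
\begin{equation}\label{eq:dir}
 \dot a=p+\frac{2(w-p)}{1+s},\qquad \dot b=1-\dot a .
\end{equation}
A dot will denote the derivative in this direction, so that $\dot s=1$. Since
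$(1+b)\dot a-a\dot b=2w-p$, equation \eqref{eq:grad} gives
\begin{align}
 2\dot D&=M'(s)\big\langle p\hat u+q\hat v,\ (2w-p)\hat u+(1-2w+p)\hat v\big\rangle
 \notag\\
 &\le M'(s)\,\|w\hat u+(1-w)\hat v\|^2, \label{eq:amgm}
\end{align}
where we used $\langle U,V\rangle\le\|(U+V)/2\|^2$.

\subsubsection{Comparison with Higher SNRs}
We claim that, in direction $w$,
\begin{equation}\label{eq:key}
 2\dot D(a,b)\le M'(s)\big[w\,\psi_1(a')+(1-w)\,\psi_2(b')\big]
\end{equation}
for all $a',b'$ such that
\begin{equation}\label{eq:range}
 wa'\le a\le a',\qquad (1-w)b'\le b\le b' .
\end{equation}

To prove this, put $t=a/a'$, so that $w\le t\le1$. Let
$Z'=\sqrt t\,Z+\sqrt{1-t}\,N$, where $N$ is a new independent standard Gaussian
vector. Define
\[
 U'=\sqrt{a'}X+Z',\qquad u'=Z'-X/\sqrt{a'},\qquad \xi=\E[u'|U'].
\]
Then $\|\xi\|^2=\psi_1(a')$. The difference
$Y-\sqrt t\,U'=\sqrt bJ+(Z-\sqrt t\,Z')$ is independent of $(X,Z')$, so
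$\E[u'|U',Y]=\xi$. Also, $u'=\sqrt t\,u+\sqrt{1-t}\,N$. Therefore
\begin{equation}\label{eq:proj}
 \E[\xi|Y]=\E[u'|Y]=\sqrt t\,\hat u .
\end{equation}
Now set
\[
 \phi_0=\E[\xi|X]/\sqrt t,\qquad \phi_1=\E[\xi|X,Z]/\sqrt t-\phi_0 .
\]
Since $\E[\xi|X,J,Z]=\E[\xi|X,Z]$, equation \eqref{eq:proj} gives
$\hat u=\E[\phi_0+\phi_1|Y]$. Moreover, $\E[\phi_1|X]=0$, and $\E\phi_0=0$
because $X$ is centered.

Gebelein's inequality \cite{gebelein} states that
$\|\E[\varphi(Z')|Z]\|^2\le t\|\varphi(Z')\|^2$ for every square-integrable
$\varphi(Z')$ with mean zero. Apply it conditionally on $X$ to $\xi-\E[\xi|X]$.
This gives $\|\phi_1\|^2\le\|\xi\|^2-t\|\phi_0\|^2$, and hence
\begin{equation}\label{eq:drop}
 w\|\phi_0\|^2+\|\phi_1\|^2\le\psi_1(a').
\end{equation}
The same construction for $J$ gives $\hat v=\E[\chi_0+\chi_1|Y]$, where
$\chi_0$ is a centered function of $J$, $\chi_1$ is a function of $(J,Z)$ with
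$\E[\chi_1|J]=0$, and $(1-w)\|\chi_0\|^2+\|\chi_1\|^2\le\psi_2(b')$.

By independence, any two of $\phi_0,\chi_0,\phi_1,\chi_1$ are orthogonal,
except possibly $\phi_1$ and $\chi_1$. Conditional expectation is a
contraction, so
\begin{align*}
 \|w\hat u+(1-w)\hat v\|^2
 &\le w^2\|\phi_0\|^2+(1-w)^2\|\chi_0\|^2+\|w\phi_1+(1-w)\chi_1\|^2\\
 &\le w\,\psi_1(a')+(1-w)\,\psi_2(b').
\end{align*}
The last step uses convexity, \eqref{eq:drop} and its counterpart for $J$.
With \eqref{eq:amgm}, this proves \eqref{eq:key}.

\subsubsection{Integration along a Ray}
We need the following property of $M$, which is proved in Appendix C:
\begin{equation}\label{eq:M}
 0<y<x,\quad \frac{M(y)}{y}\ge\frac{M(x)}{x}
 \quad\Longrightarrow\quad xy>1,\quad M'(y)>M'(x),\quad x>2 .
\end{equation}
We show that, for $a,b>0$, $a'\ge a$ and $b'\ge b$,
\begin{equation}\label{eq:ray}
 M(a')\ge pM(s),\quad M(b')\ge qM(s)
 \quad\Longrightarrow\quad D(a,b)\le D_1(a')+D_2(b').
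\end{equation}

The ray $(px,qx)$, $0<x\le s$, has direction $w=p$. Define $\alpha(x)$ and
$\beta(x)$ by
\[
 M(\alpha(x))=\max\{M(px),\,pM(x)\},\qquad
 M(\beta(x))=\max\{M(qx),\,qM(x)\}.
\]
These functions are locally Lipschitz. They satisfy $px\le\alpha(x)\le x$ and
$qx\le\beta(x)\le x$, so $(\alpha(x),\beta(x))$ is admissible in
\eqref{eq:range} at the point $(px,qx)$.

Almost everywhere, the derivative of $M(\alpha(x))$ is at least $pM'(x)$. This
is clear where the second term attains the maximum. Where the first term
attains it, \eqref{eq:M} gives $pM'(px)>pM'(x)$. Likewise, the derivative of
$M(\beta(x))$ is at least $qM'(x)$. By \eqref{eq:grad} and \eqref{eq:key}, the
function
\[
 D_1(\alpha(x))+D_2(\beta(x))-D(px,qx)
\]
is nondecreasing. It tends to zero as $x\to0$. Since $\alpha(s)\le a'$ and
$\beta(s)\le b'$, we obtain \eqref{eq:ray}.

\subsubsection{Integration along a Curve}
When $a=b$, \eqref{eq:ray} already gives \eqref{eq:main}. In general,
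$\mu\ge0$ supplies only the sum of the two conditions in \eqref{eq:ray}, and we
must leave the ray. Direct substitution of \eqref{eq:dir} gives
\begin{align}
 M'(a)\dot a-wM'(s)&=\frac{(1-w)a^2(s^2-1)-wb^2}{s(1+a)^2(1+s)^2},
 \label{eq:sa}\\
 M'(b)\dot b-(1-w)M'(s)&=\frac{wb^2(s^2-1)-(1-w)a^2}{s(1+b)^2(1+s)^2}.
 \label{eq:sb}
\end{align}

Fix $L,\epsilon>0$. Let $\Omega$ be the compact set of triples $(a,b,a')$ with
\[
 a,b\ge0,\quad s\le L,\quad a\le a'\le L,\quad sM(b)\ge bM(s),\quad
 M(a')+M(b)\ge M(s).
\]
We claim that
\[
 \Psi=D_1(a')+D_2(b)-D(a,b)+\epsilon s
\]
is nonnegative on $\Omega$. Take a minimizer of $\Psi$. Replacing $a'$ by
$\min\{a',s\}$, we may assume $a'\le s$. If $ab=0$, then $\Psi\ge0$ because
$D_1$ is nonnegative and nondecreasing. If $ab>0$ and $M(b)=qM(s)$, then
$\Psi\ge0$ by \eqref{eq:ray} with $b'=b$.

It remains to exclude a minimizer with $ab>0$ and $M(b)>qM(s)$. At such a
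point, \eqref{eq:M} gives $bs>1$ and $s>2$. Consider the local solution,
parametrized by $s$ and passing through the minimizer, of \eqref{eq:dir}
together with
\[
 \frac{w}{1-w}=\frac{a^2}{b^2(s^2-1)},\qquad M'(a')\,\dot a'=wM'(s).
\]
This curve stays in $\Omega$ when $s$ is slightly decreased, for three reasons.
\begin{itemize}
\item Expression \eqref{eq:sb} vanishes along the curve, so $M(a')+M(b)-M(s)$
is constant.
\item The numerator in \eqref{eq:sa} equals
$(1-w)a^2[(s^2-1)-(s^2-1)^{-1}]>0$. Thus, if $a'=a$ at the minimizer, then
$\dot a>\dot a'$ there, and $a'>a$ for slightly smaller $s$.
\item Both $s$ and $a'$ decrease, and the strict inequalities persist.
\end{itemize}
The inequality $bs>1$ is equivalent to $w<p$. Hence $wa'\le ps=a$ at the
minimizer, and \eqref{eq:key} applies with $b'=b$. With \eqref{eq:grad}, it
gives $\dot\Psi\ge\epsilon$. A slight decrease of $s$ therefore decreases
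$\Psi$, which is a contradiction. This proves the claim.

If $\mu(a,b)\ge0$, then $M(a)\ge pM(s)$ or $M(b)\ge qM(s)$. By symmetry, assume
the latter. Then $(a,b,a)\in\Omega$ for $L\ge s$, and letting $\epsilon\to0$
proves \eqref{eq:main}.

\subsubsection{The Resulting Bound}
Let $\|X\|^2,\|J\|^2\le n$. If $\mu(a,b)\ge0$, then \eqref{eq:identity} and
\eqref{eq:main} give $I(X;J|Y)\le nf(a,b)$. If $\mu(a,b)<0$, choose
$\tau\in(0,1)$ with $\mu(a/\tau,b/\tau)=0$. This is possible because
$\mu(a/\tau,b/\tau)\to\infty$ as $\tau\to0$. Apply
\eqref{eq:identity}--\eqref{eq:main} at $(a/\tau,b/\tau)$ to the inputs
$\sqrt\tau X$ and $\sqrt\tau J$. The result is
$I(X;J|Y)\le n\tau f(a/\tau,b/\tau)$.

Conversely, Gaussian inputs of variance $1/\tau$ on the same
$\lfloor\tau n\rfloor$ coordinates give
$I(X;J|Y)=\lfloor\tau n\rfloor f(a/\tau,b/\tau)$ for any $\tau\le1$. So the
bounds just obtained equal $nF(a,b)$, and in particular $F=f$ where $\mu\ge0$.
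Recalling \eqref{eq:fano}, we have proved the first theorem.

\begin{theorem}
Let $n\ge1$ and $a,b>0$. If $X$, $J$ and $Z\sim\mathcal N(0,I_n)$ are
independent and $\|X\|^2,\|J\|^2\le n$, then
\[
 I\big(X;J\,\big|\,\sqrt aX+\sqrt bJ+Z\big)\le nF(a,b).
\]
No smaller constant than $F(a,b)$ is valid for all $n$. Consequently,
$C_s\le\min\{F(a,b),C\}$.
\end{theorem}

\subsection{Gap to the Achievable Secrecy Rate}

Let $\tau$ attain the maximum in \eqref{eq:F}, and evaluate $\gamma$ at
$(a/\tau,b/\tau)$. If $\gamma\ge16/9$, using the same $\tau$ in \eqref{eq:G}
gives
\[
 F-G\le\log\frac{2}{1+\sqrt{\gamma/(1+\gamma)}}\le\log\frac{10}{9}<0.106 .
\]
If $\gamma<16/9$, use the duty cycle $\theta\tau$ with $\theta=9\gamma/16$.
Dividing both SNRs by $\theta$ multiplies $\gamma$ by at least $1/\theta$, and
$g=\log\frac32$ at $\gamma=16/9$. Hence $G\ge\tau\lambda\gamma$ with
$\lambda=\frac9{16}\log\frac32$, and
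\[
 F-G\le\max_{x\ge0}\Big[\frac12\log(1+x)-\lambda x\Big]
 =\frac12\log\frac1{2\lambda}-\frac12+\lambda<0.1206 .
\]
In both cases the difference is below $0.174$ bit.

For a strong second hop we use the CF scheme. With phases of equal length,
\cite[Th.~1]{he} states that
\[
 C_s\ge\frac12\log\Big(1+\frac{ac}{1+a+c}\Big)-\frac12\log\Big(1+\frac a{1+b}\Big)
 =f(a,b)-\frac12\log\Big(1+\frac a{1+c}\Big).
\]
Run this scheme on a fraction $\tau$ of each phase, with SNRs
$(a/\tau,b/\tau,c)$. Since $\tau\log(1+x/\tau)\le\log(1+x)$, the same bound
holds with $F$ in place of $f$. Combining these estimates with \eqref{eq:ach}
and Theorem 1 gives the second theorem.

\begin{theorem}
For every channel realization,
\[
 \min\{G(a,b),C\}\le C_s\le\min\{F(a,b),C\},
\]
and the two sides differ by less than $0.174$ bit. In addition,
\[
 0\le F(a,b)-C_s\le\frac12\log\Big(1+\frac a{1+c}\Big).
\]
Thus the secrecy capacity with an unlimited second hop equals $F(a,b)$ for all
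$a,b>0$.
\end{theorem}

\subsection{Comparison with Earlier Bounds}

\subsubsection{Comparison with MF}
The benchmark used in \cite{zhang} is
\[
 U=\Big[\frac12\log(1+\min\{a,c\})-\frac12\log\Big(1+\frac a{1+b}\Big)\Big]^+ .
\]
It subtracts the leakage of a full-power source under Gaussian jamming, and it
does not bound $C_s$. To see this, fix $b=c>1$ and let $a\to\infty$. Then $U=0$
for large $a$. On the other hand, $g\ge\frac12\log\gamma$ and $\gamma\to c$, so
\eqref{eq:ach} gives $\liminf C_s\ge\frac12\log c$.

For $b=c$, the MF rate before taking its positive part is
\[
 \frac12\log\frac{(1+a)(1+c)^2}{(2+a+c)(1+a+c)}\le\frac12\log\frac{(1+c)^2}{4c}
\]
for every $a$. Hence, even if the source lowers its power optimally, the loss
of MF in this example is at least $1-o(1)$ bit as $c\to\infty$. MF does retain
a practical advantage, since the scheme of Section III needs the two signals to
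be aligned at the relay.

\subsubsection{Comparison with the He--Yener Bound}
The converse \cite[Th.~2]{he}, which is also the one used in \cite{ren}, is
$C_s\le\min\{U_{\rm HY},C\}$, where
\[
 U_{\rm HY}=\min_{|\rho|<1}\frac12\log
 \frac{(1+a)(1+s)-(a+\rho)^2}{(1+s)(1-\rho^2)} .
\]
It holds for every $c$, so Theorem 2 implies $F\le U_{\rm HY}$. The numerator
exceeds $(1+a)(1+b)(1-\rho^2)$ by $a(1-\rho)^2+b(1+a)\rho^2$, so
$U_{\rm HY}>f$ at every SNR. For a numerical example, $\mu(a,a)$ vanishes at
$a\approx1.535$, and below this value $F(a,a)\approx0.215\,a$ bit. At $a=b=1$,
the upper bound falls from $0.329$ bit to $0.215$ bit.

\section{Secrecy Capacity with a Finite Second Hop}

By Theorem 2, the formula $C_s=\min\{F,C\}$ holds for $C\le G$ and in the limit
$C\to\infty$. We now show that it does not hold in general. The conclusion
resembles the solution by Wu, Barnes and \"Ozg\"ur \cite{wbo} of Cover's
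problem for the Gaussian relay channel. Here we must also allow the destination
to design its side information $J$.

Fix $a,b$ with $\mu(a,b)>0$, so that $F=f$ near $(a,b)$, and $s>2$ by
\eqref{eq:M}. Suppose that $C<\infty$ and $C_s=f(a,b)$, and take a sequence of
reliable and secret codes with rates tending to $f(a,b)$. As before, we center
the inputs. Part A shows that the first-hop outputs are nearly Gaussian. Part B
shows that the relay cannot improve on linear estimation of
$S=\sqrt aX+\sqrt bJ$. Part C derives a contradiction. All constants below are
independent of $n$.

\subsection{Output Distribution of Optimal Codes}

By \eqref{eq:fano}, \eqref{eq:identity} and \eqref{eq:main},
\begin{equation}\label{eq:tight}
 \Gamma(a,b)=o(n),\qquad \|X\|^2=n-o(n),\qquad \|J\|^2=n-o(n).
\end{equation}
Follow the direction field $w=a^2/(a^2+b^2)$ backward from $(a,b)$ to a nearby
point $(a_0,b_0)$, staying in the region $\mu>0$. The numerators in
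\eqref{eq:sa} and \eqref{eq:sb} both equal $a^2b^2(s^2-2)/(a^2+b^2)>0$. Thus
$\dot a,\dot b>0$ on this arc, and \eqref{eq:key} with $a'=a$ and $b'=b$ gives
$\dot\Gamma\ge\eta(\psi_1+\psi_2)$ for a constant $\eta>0$. Since
$\Gamma(a_0,b_0)\ge0$, it follows that
\[
 \int_{a_0}^a\psi_1(x)\,dx=o(n),\qquad \int_{b_0}^b\psi_2(x)\,dx=o(n).
\]
Equation \eqref{eq:proj} is also valid for $b=0$, where it shows that
$x\psi_1(x)$ is nondecreasing. Hence $a_0\psi_1(a_0)=o(n)$, and
\[
 2D_1(a)=\int_0^a\frac{x\psi_1(x)}{(1+x)^2}\,dx
 \le a_0\psi_1(a_0)+\int_{a_0}^a\psi_1(x)\,dx=o(n).
\]
Similarly $D_2(b)=o(n)$, and then $D(a,b)=o(n)$.

\subsection{Estimation Error at the Relay}

Let $a_\epsilon=(1+\epsilon)^2a$ for a small fixed $\epsilon>0$. In direction
$w=0$ we have $\dot a=p(s-1)/(s+1)>0$ and $\dot b>0$. Following this direction
backward from $(a_\epsilon,b)$, we reach a point $(a,b_\epsilon)$ with
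$b_0<b_\epsilon<b$ and $\mu(a,b_\epsilon)>0$. On this arc, \eqref{eq:key} reads
$2\dot D\le M'(s)\psi_2$. Together with \eqref{eq:main}, this yields
\[
 D(a_\epsilon,b)\le D(a,b_\epsilon)+o(n)\le D_1(a)+D_2(b)+o(n)=o(n).
\]
Let $\hat Z=\E[Z|Y]$. By \eqref{eq:D}, \eqref{eq:tight} and inequality
\eqref{eq:semi} of Appendix B,
\[
 \frac n2\log\frac{1+a_\epsilon+b}{1+s}+o(n)
 =h(Y+\epsilon\sqrt aX)-h(Y)
 \le\epsilon\langle\sqrt aX,\hat Z\rangle+\frac{na\epsilon^2}{2}.
\]
Divide by $n\epsilon$, let $n\to\infty$, and then let $\epsilon\to0$. We get
$\langle\sqrt aX,\hat Z\rangle\ge na/(1+s)-o(n)$, and the same argument applies
to $J$. Write $\mmse(S|Y)=\|S-\E[S|Y]\|^2$. Since $S-\E[S|Y]=\hat Z-Z$,
\begin{equation}\label{eq:mmse}
 \mmse(S|Y)=\langle S,\hat Z\rangle\ge\frac{ns}{1+s}-o(n).
\end{equation}

\subsection{Information Carried by the Second Hop}

Let $Y_t=Y+\sqrt t\,N$, where $N$ is a new independent standard Gaussian
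vector, and put $\Theta(t)=I(Y_d;S|Y_t)$.

\subsubsection{Lower Bound on $\Theta$}
The pair $(Y_t,Y_d)$ depends on $(W,X,J)$ only through $S$. Fano's inequality,
secrecy and Theorem 1 therefore give
\begin{align*}
 \Theta(\delta)\ge I(Y_d;W|Y_\delta,J)
 &\ge H(W)-I(W;Y_\delta)-I(X;J|Y_\delta)-o(n)\\
 &\ge nf(a,b)-nF\Big(\frac a{1+\delta},\frac b{1+\delta}\Big)-o(n).
\end{align*}
Since $F=f$ near $(a,b)$ and $af_a+bf_b>0$, there are constants
$0<\delta_0\le\kappa$ such that
\begin{equation}\label{eq:low}
 \Theta(\delta)\ge3\kappa\delta n-o(n),\qquad 0<\delta\le\delta_0 .
\end{equation}

\subsubsection{Upper Bound on $\Theta$}
Put $d_t=\|\E[S|Y_t,Y_d]-\E[S|Y_t]\|$. The Markov chain $S-Y-(Y_t,Y_d)$, linear
estimation of $S$ from $Y_t$, and \eqref{eq:mmse} give, uniformly in $t$,
\begin{equation}\label{eq:dt}
 d_t^2\le\mmse(S|Y_t)-\mmse(S|Y)
 \le\frac{ns(1+t)}{1+t+s}-\frac{ns}{1+s}+o(n)\le nt+o(n).
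\end{equation}

Let $Q$ be one of $\emptyset$, $S$, $Y_d$ and $(S,Y_d)$. For $t>0$, de Bruijn's
identity \cite{stam,gsv} states that
\[
 \frac{d}{dt}h(Y_t|Q)=\frac12\|\rho_Q\|^2,\qquad
 \rho_Q=\frac{\E[N|Y_t,Q]}{\sqrt t}.
\]
Put $\zeta_t=\rho_{S,Y_d}-\rho_S$. By orthogonality of conditional
expectations,
\[
 \frac d{dt}I(Y_d;Y_t|S)=-\frac12\|\zeta_t\|^2,\qquad
 \frac d{dt}I(Y_d;Y_t)=-\frac12\|\rho_{Y_d}-\rho_\emptyset\|^2 .
\]
Since $0\le I(Y_d;Y_t|S)\le I(Y_d;Y)\le nC$, the first identity implies
\begin{equation}\label{eq:budget}
 \int_0^\infty\|\zeta_t\|^2\,dt\le2nC .
\end{equation}
Next, $\rho_S=(Y_t-S)/(1+t)$, so
\[
 \rho_{Y_d}-\rho_\emptyset
 =\E[\zeta_t|Y_t,Y_d]-\frac{\E[S|Y_t,Y_d]-\E[S|Y_t]}{1+t},
\]
and this vector has norm at most $\|\zeta_t\|+d_t$. The chain rule gives
$\Theta(t)=I(Y_d;S)+I(Y_d;Y_t|S)-I(Y_d;Y_t)$. Also,
$\Theta(t)\le I(S;Y)-I(S;Y_t)\to0$ as $t\to0$. Integrating $\Theta'$, we obtain
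\begin{equation}\label{eq:up}
 \Theta(\delta)\le\int_0^\delta\Big(\frac12d_t^2+d_t\|\zeta_t\|\Big)dt .
\end{equation}

\subsubsection{Comparison of the Two Bounds}
Choose $\theta\in(0,1)$ with $\theta\sqrt C\le\kappa$. Split the integral of
$d_t\|\zeta_t\|$ at $\theta\delta$, and apply the Cauchy--Schwarz inequality to
each piece. By \eqref{eq:dt}--\eqref{eq:up},
\[
 \Theta(\delta)\le\frac{n\delta^2}4+n\theta\delta\sqrt C
 +\delta\Big(\frac n2\int_{\theta\delta}^{\delta}\|\zeta_t\|^2dt\Big)^{1/2}+o(n).
\]
For $\delta\le\delta_0$, each of the first two terms is at most
$\kappa\delta n$. Thus \eqref{eq:low} forces
\[
 \int_{\theta\delta}^{\delta}\|\zeta_t\|^2\,dt\ge2\kappa^2n-o(n).
\]
Sum this over $\delta=\delta_0,\theta\delta_0,\dots,\theta^{k-1}\delta_0$ for a
fixed $k$, and let $n\to\infty$. By \eqref{eq:budget}, $k\kappa^2\le C$. Since
$k$ is arbitrary, this contradicts $C<\infty$.

Finally, $\mu(1.6,1.6)>0$, and $\mu$ increases in each argument for $a,b\ge1$
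because $M'$ decreases on $[1,\infty)$. This completes the proof of the third
theorem.

\begin{theorem}
Suppose that $M(a)+M(b)>M(a+b)$, which holds in particular for all
$a,b\ge1.6$. Then $C_s<F(a,b)$ for every finite $C$. Hence
$C_s<\min\{F(a,b),C\}$ whenever $F(a,b)\le C<\infty$.
\end{theorem}

\section{Conclusion}

We have found the largest conditional mutual information per channel use
between two independent power-constrained signals given their sum in Gaussian
noise. It follows that Gaussian jamming with a duty cycle is optimal at all
powers when the second hop is unlimited, and that compute-and-forward is always
within $0.174$ bit of the secrecy capacity. We have also shown that the minimum
of the two single-hop limits is not the capacity in general. The exact value of
$C_s$ for $G<C<\infty$ remains open, and our converse does not cover jamming
that adapts to earlier transmissions of the relay.

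\appendices

\section{Derivation of Eq. \eqref{eq:single}}

Given $Y_0$, the variables $X_0/\sigma_1$ and $J_0/\sigma_2$ are jointly
Gaussian with unit variances and correlation $-r$, where
$r^2=a_1b_1/[(1+a_1)(1+b_1)]$. Their sum has conditional variance $2-2r$. Let
$\tilde A,\tilde B$ be the integers that define $A,B$ before reduction modulo
$\ell$. The uniform law maximizes entropy on each quantization cell, so
\[
 H(\tilde A,\tilde B|Y_0)\ge\log\frac{2\pi e\sqrt{1-r^2}}{\Delta^2}.
\]
Let $U_0$ be independent and uniform on $[0,1]$. Then
$\Delta(\tilde A+\tilde B+U_0)$ is within $2\Delta$ of
$X_0/\sigma_1+J_0/\sigma_2$. The Gaussian entropy bound gives
\[
 H(T|Y_0)\le H(\tilde A+\tilde B|Y_0)=h(\tilde A+\tilde B+U_0|Y_0)
 \le\frac12\log\frac{2\pi e(\sqrt{2-2r}+2\Delta)^2}{\Delta^2}.
\]
As $\ell\to\infty$, $H(A,B)\to H(\tilde A,\tilde B)<\infty$, and therefore
$H(A,B|Y_0)\to H(\tilde A,\tilde B|Y_0)$. The left side of \eqref{eq:single}
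equals $H(A,B|Y_0)-2H(T|Y_0)$. Letting $\ell\to\infty$ and then $\Delta\to0$,
its lower limit is at least
\[
 \log\frac{\sqrt{1-r^2}}{2-2r}=g(a_1,b_1)>R_1 .
\]

\section{Derivation of Eq. \eqref{eq:grad}}

The derivative of $h(Y)$ is a case of the gradient formula of \cite{pv}. We
give a direct argument that needs only second moments. Let $p_Y$ be the density
of $Y$. The function $\log p_Y(y)+|y|^2/2$ is the logarithm of a Laplace
transform and is therefore convex. Also, $-\nabla\log p_Y(y)=\E[Z|Y=y]$. With
$\hat Z=\E[Z|Y]$ and $V=\epsilon_1X+\epsilon_2J$, it follows that
\begin{equation}\label{eq:semi}
 h(Y+V)\le\E[-\log p_Y(Y+V)]\le h(Y)+\langle V,\hat Z\rangle+\frac12\|V\|^2 .
\end{equation}
By dominated convergence, $\E[Z|Y=y]$ is jointly continuous in $(a,b,y)$. The
fourth moment of $\hat Z$ is bounded by that of $Z$, so $\hat Z$ is continuous
in $(a,b)$ in mean square. Applying \eqref{eq:semi} also with $Y$ and $Y+V$
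interchanged, we see that $h(Y)$ is continuously differentiable in
$(\sqrt a,\sqrt b)$, with $2a\,\partial_ah(Y)=\langle\sqrt aX,\hat Z\rangle$.

Now differentiate \eqref{eq:D} and use $\langle Y,\hat Z\rangle=n$ to obtain
\[
 2a\,\partial_aD=\Big\langle\hat Z-\frac Y{1+s},\ \frac{aY}{1+s}-\sqrt aX\Big\rangle .
\]
From the definitions of $u$ and $v$,
\[
 (1+s)Z-Y=au+bv,\qquad aY-(1+s)\sqrt aX=a\big[(1+b)u-bv\big].
\]
The first argument of the inner product is a function of $Y$, so the second may
be replaced by its conditional expectation given $Y$. This gives the formula
for $\partial_aD$. For $b=0$ the term $bv$ is absent, and we obtain the formula
for $D_1'$. The other two formulas follow by symmetry.

\section{Derivation of Eq. \eqref{eq:M}}

We have
\[
 M'(x)-M'(y)=\frac{(x-y)(1-xy)}{(1+x)^2(1+y)^2},\qquad
 \frac{M(x)}x=\int_0^1M'(\theta x)\,d\theta .
\]
If $0<y<x$ and $xy\le1$, then $M'(\theta y)<M'(\theta x)$ for $0<\theta<1$, and
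so $M(y)/y<M(x)/x$. The hypothesis of \eqref{eq:M} therefore implies $xy>1$,
and hence $M'(y)>M'(x)$.

The function $xM'(x)-M(x)$ vanishes at zero, increases on $(0,1)$ and decreases
on $(1,\infty)$. At $x=2$ it equals $10/9-\log3>0$. Thus $M(x)/x$ is strictly
increasing on $(0,2]$, and the hypothesis also implies $x>2$.

\end{document}
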